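\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\bfP{\mathbf P}
\newcommand\bfF{\mathbf F}
\newcommand\bfZ{\mathbf Z}
\newcommand\bfQ{\mathbf Q}
\newcommand\bfC{\mathbf C}
\newcommand\cO{\mathcal O}
\newcommand\cJ{\mathcal J}
\newcommand\cT{\mathcal T}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cC{\mathcal C}
\newcommand\fm{\mathfrak m}
\newcommand\eps{\varepsilon}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\wt{\operatorname{wt}}

\begin{document}
\title[Cusps of curves of degree 14]{The maximal number of cusps of a plane curve of degree 14}
\author{Claude}
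\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal number of ordinary cusps of a complex plane curve of degree 14 is 54. This is one less than the bounds of Zariski, Varchenko and Langer. Both the upper bound and the example come from triple planes which are birational to quadric sections of degree 10 or to K3 surfaces of that degree.
\end{abstract}
\maketitle

\section{Introduction}
A {\em cusp} of a plane curve is a singular point with local equation $y^2=x^3$. Let $\kappa(d)$ be the largest number of cusps on a reduced curve of degree $d$ in the complex projective plane. The problem of finding $\kappa(d)$ goes back to Lefschetz \cite{Lefschetz} and Zariski \cite{Zariski}. One knows that $\kappa(d)=1,3,5,9,10,15$ for $d=3,\dots,8$ and that $\kappa(10)=26$. Curves with many cusps were constructed by Hirano \cite{Hirano} and by Calabri, Paccagnan, Stagnaro and Shustin \cite{CPS}. The survey \cite{GS} tabulates the published bounds for $d\le 12$.

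Our aim is to solve the problem in degree 14. In this degree the Pl\"ucker formulas and the Hirzebruch--Ivinskis inequality \cite{Hirzebruch} give $\kappa(14)\le 56$. Zariski's argument with adjoint curves, Varchenko's spectral bound \cite{Varchenko} and Langer's inequality \cite{Langer} all give $\kappa(14)\le 55$. A count of constants predicts that curves with 55 cusps have one modulus. We will show that they do not exist, and that
\[
\kappa(14)=54 .
\]
We have found neither the upper bound nor a curve with 54 cusps in the literature.

For the upper bound we use the ternary code of the double plane. Codes of singular points were introduced by Beauville \cite{Beauville}, and were developed for cusps by Barth and Rams \cite{Barth,Barth-Rams}. The closest recent work concerns quintic surfaces. Borisov and Rito found quintics with 18 cusps \cite{BR}. With Roulleau they excluded 20 cusps \cite{BRR}, and their proof also passes through a five-dimensional code which meets the Griesmer bound. In our case such a code has a word of weight 45. This word produces a K3 surface of degree 10 with nine cusps, and there is no such surface.

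The example is obtained by reading this argument backwards. We project a singular quadric section of the quintic del Pezzo threefold onto the plane, and we split the singularities of the branch curve into cusps. The splitting rests on an independence lemma which holds in every degree $d\le 14$. The precise statements are Theorem \ref{upper}, Theorem \ref{lower} and Corollary \ref{final}. Degrees larger than 14 are not treated here.

\section{Deformations of a plane curve}
Let $C$ be a reduced curve of degree $d$. Let $\cJ\subset\cO_{\bfP^2}$ be its Tjurina ideal, given locally by $\langle f,f_x,f_y\rangle$, where $f$ is a local equation of $C$.

\subsection{Local data}
We use the normal forms
\[
A_n:\ f=y^2-x^{n+1},\qquad
J_{10}:\ f=(y-c_1x^2)(y-c_2x^2)(y-c_3x^2),
\]
where the $c_i$ are distinct and non-zero. For $J_{10}$, give $x,y$ the weights $1,2$. The algebra $\cO_P/\cJ$ has dimension 10, and its socle is its part of weight 6.

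We consider four kinds of ideals $I_P\supset\cJ_P$. Here $\fm$ is the maximal ideal, and $k\ge1$.
\[
\begin{array}{c|l|l|c|l}
&(C,P)&I_P&\dim\cO_P/I_P&I_P'\\ \hline
{\rm (a)}&A_1&\fm&1&\cO_P\\
{\rm (b)}&A_{3k-1}&\langle y,x^{2k}\rangle&2k&\langle x^{k-1}\rangle\\
{\rm (c)}&A_{3k-1},\ k\ge2&\langle y,x^{2k+1}\rangle&2k+1&\langle x^{k-2}\rangle\\
{\rm (d)}&J_{10}&(\cJ_P:\fm)&9&\fm
\end{array}
\]
The last column is chosen so that $(\cJ_P:I_P)\subset I_P'+\cJ_P$.

\subsection{Independence of the conditions}
Vanishing theorems were applied to logarithmic vector fields along plane curves by Dimca and Sernesi \cite{DS}. The next lemma is in the same spirit. The auxiliary line in its proof gains one more condition at one point. We test orders of vanishing on a toric modification, as is done for adjunction ideals in \cite{MT} and \cite[Lemma 2]{Oka}.

\begin{Lemma}\label{independence}
Assume that $d\le 14$. Let $\Sigma$ be a set of singular points of $C$, each provided with an ideal $I_P$ from the table. Assume that at most one of these ideals is of kind {\rm (c)} or {\rm (d)}. Then the restriction homomorphism
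\[
\sigma: H^0(\bfP^2,\cO(d))\to\bigoplus_{P\in\Sigma}\cO_P/I_P
\]
is surjective.
\end{Lemma}

{\em Proof.}
Suppose that a non-zero linear form $\lambda$ on the target vanishes on the image of $\sigma$. We regard $\lambda$ as a linear form on $H^0(\cO(d)/\cJ(d))$. It defines a non-zero element of $H^1(\cJ(d))^*=\Ext^1(\cJ(d),\cO(-3))$. The partial derivatives of the equation of $C$ give an exact sequence
\[
0\to\cT\to\cO(1)^3\to\cJ(d)\to0,
\]
where $\cT$ is isomorphic to the sheaf of vector fields tangent to $C$. Its dual is Saito's sheaf $\Omega^1(\log C)$, see \cite{Saito}. As $H^0(\cO(-4))=H^1(\cO(-4))=0$, we have $\Ext^1(\cJ(d),\cO(-3))=\Hom(\cT,\cO(-3))$. Thus $\lambda$ corresponds to a non-zero section $\varphi$ of $\Omega^1(\log C)(-3)$.

Locally, the surjection above is the map $\cO\oplus T_{\bfP^2}\to\cJ$ given by $(c,\partial)\mapsto cf+\partial f$. Hence the module dual to $\cO_P/\cJ_P$ is
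\[
N_P=\mathcal Ext^1(\cJ,\cO)_P=\Omega^1(\log C)_P\big/\big(\Omega^1_P+\cO_P\,df/f\big),
\]
and the class of $\varphi$ in $N_P$ is the component of $\lambda$ at $P$. This class is zero for $P\notin\Sigma$, and it is annihilated by $I_P$ for $P\in\Sigma$.

Let $P\in\Sigma$, and let $w_1,w_2$ be the weights of $x,y$ in the normal form. The Euler field and the Hamiltonian field of $f$ form a basis of $\cT_P$. Up to constants, the dual basis consists of $df/f$ and
\[
\omega=\frac{xy}{f}\Big(w_1\frac{dy}y-w_2\frac{dx}x\Big).
\]
So $\omega$ generates $N_P$, and $N_P\cong\cO_P/\cJ_P$. Therefore
\begin{equation}\label{local-form}
\varphi\equiv g\,\omega \pmod{\Omega^1_P+\cO_P\,df/f}\quad\text{for some } g\in I_P'.
\end{equation}

If there is a point of kind (c) or (d), let $L$ be the projective line tangent to $y=0$ at that point and put $\Delta=\frac16C+\frac12L$. Otherwise put $\Delta=\frac16C$. Then $\deg\Delta\le\frac{17}6$. Take a log resolution $\pi:X\to\bfP^2$ of $C$ which over each $P\in\Sigma$ is a toric modification in the coordinates $(x,y)$. Let $D$ be the reduced total transform of $C$, and let $v_E$ be the order along an exceptional curve $E$. We claim that
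\begin{equation}\label{order}
v_E(gxy)+v_E(\Delta)\ge v_E(f)
\end{equation}
for every $E$ over a point of $\Sigma$. Put $m=v_E(f)$. We have $v_E(x)\ge \frac m{n+1}$ and $v_E(y)\ge\frac m2$ for $A_n$, while $v_E(x)\ge\frac m6$ and $v_E(y)\ge\frac m3$ for $J_{10}$. In the cases (c) and (d) the local equation of $L$ lies in $\langle y,x^2\rangle$. This gives
\[
\begin{array}{lll}
{\rm (a)}& v_E(gxy)\ge m,&\\[2pt]
{\rm (b)}& v_E(gxy)\ge \frac56m,&\\[2pt]
{\rm (c)}& v_E(gxy)\ge (\frac56-\frac1{3k})m,\quad&\frac12v_E(L)\ge\frac1{3k}m,\\[2pt]
{\rm (d)}& v_E(gxy)\ge \frac23m,&\frac12v_E(L)\ge\frac16m,
\end{array}
\]
and (\ref{order}) follows.

Put $G=\sum_E\lfloor v_E(\Delta)\rfloor E$, and let $H$ be the pull-back of a line. By (\ref{local-form}) and (\ref{order}), $\pi^*\varphi$ is a non-zero homomorphism $\cO_X(3H-G)\to\Omega^1_X(\log D)$. The divisor
\[
3H-G\equiv(3-\deg\Delta)H+(\pi^*\Delta-G)
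\]
is big, because $\deg\Delta<3$ and $\pi^*\Delta-G$ is effective. But by the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}, an invertible subsheaf of $\Omega^1_X(\log D)$ has Iitaka dimension at most one. This is a contradiction.
\qed

\begin{Corollary}\label{smoothing}
On a curve of degree $d\le14$ with only nodes and cusps, any set of singular points can be smoothed while the others are preserved.
\end{Corollary}

{\em Proof.}
For nodes and cusps the ideals (a) and (b) are the Tjurina ideals. So the space of curves of degree $d$ maps submersively to the product of the bases of the semiuniversal deformations of the singular points.
\qed

\subsection{Splitting singularities into cusps}
The singularity $A_{3k-1}$ has the deformation
\begin{equation}\label{model-A}
y^2=(x^k+t_2x^{k-2}+\dots+t_k)^3
\end{equation}
with $k-1$ parameters. Each root of multiplicity $j$ of the polynomial in parentheses gives a point $A_{3j-1}$, and there are no other singular points.

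For the $J_{10}$ singularity $y^3+x^6=0$ we use a deformation with two parameters $u,\eps$, which comes from the Hesse pencil:
\begin{equation}\label{model-J}
(3\alpha y+\alpha^3+2x^3)^2+4y^3=0,\qquad \alpha=ux+\eps .
\end{equation}
Let $\eps\ne0$ and let $u$ be small. The three points $y=\alpha^3+2x^3=0$ are cusps. The left side of (\ref{model-J}) is also equal to
\[
(y+\alpha^2)^2(4y+\alpha^2)+4x^3(3\alpha y+\alpha^3+x^3),
\]
so $(0,-\eps^2)$ is a fourth cusp. The discriminant with respect to $y$ is a constant times $x^3(\alpha^3+2x^3)^3$, so there is no further singular point. For $\eps=0$ the curve has one singular point, of type $J_{10}$. It is isomorphic to $y^3+x^6=0$ only when $u(u^3-16)=0$.

\begin{Proposition}\label{splitting}
Let $C$ be a reduced curve of degree $d\le14$. Assume that its singularities are one point isomorphic to $y^3+x^6=0$ and points $A_{3k_1-1},\dots,A_{3k_s-1}$. Put $n=4+k_1+\dots+k_s$. Then $C$ is a limit of curves of degree $d$ with $n$ cusps and no other singularities.
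\end{Proposition}

{\em Proof.}
Give the $J_{10}$ point the index 0 and put $k_0=4$. Let $B_i$ be the base of the semiuniversal deformation of the $i$-th point. Let $T_i$ be the germ of the parameter space of (\ref{model-A}) or (\ref{model-J}). Then $\dim B_i-\dim T_i=2k_i$. Only the central fiber over $T_i$ contains a singularity isomorphic to the given one, so an inducing map $T_i\to B_i$ is finite.

Let $\Pi$ be the germ at $C$ of the space of curves of degree $d$. Let $Z$ be an irreducible component of the fiber product of $\Pi$ and $\prod T_i$ over $\prod B_i$, with its reduced structure. Then $\dim Z\ge\dim\Pi-2n$, and $Z\to\Pi$ is finite.

Choose a general point $z\in Z$. Near $z$ the space $Z$ is smooth and immersed in $\Pi$, and the multiplicities of the roots in (\ref{model-A}) are constant. Moreover $\eps$ vanishes either identically or nowhere near $z$. Thus the family is analytically trivial at each point $A_{3j-1}$ of the curve $C_z$, and a tangent vector to $Z$ lies in the Tjurina ideal of that point. If $\eps\equiv0$, then at the $J_{10}$ point a tangent vector is congruent modulo $\cJ$ to a polynomial of weight 6. So it lies in $(\cJ:\fm)$.

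Suppose that some singular point of $C_z$ is not a cusp. Choose one, taking the $J_{10}$ point if there is one, and give it the ideal (c) or (d). Give all the other singular points the ideal (b). By Lemma \ref{independence}, the tangent space of $Z$ at $z$ satisfies $2n+1$ independent linear conditions. This contradicts $\dim Z\ge\dim\Pi-2n$.
\qed

\section{Ternary codes and triple planes}
\subsection{The code of a set of cusps}
Let $S$ be a simply connected smooth projective surface. A {\em chain} on $S$ is a pair of $(-2)$-curves $A,A'$ with $A\cdot A'=1$. The {\em code} of $n$ disjoint chains is
\[
\cC=\Big\{u\in\bfF_3^n\ ;\ \sum u_i(A_i-A_i')=0\text{ in }H^2(S,\bfF_3)\Big\}.
\]
The {\em weight} $\wt(u)$ is the number of non-zero coordinates of $u$. If the $u_i$ are lifted to $0,\pm1$, the sum above has square $-6\wt(u)$. For $u\in\cC$ this number is divisible by 9. So all weights are divisible by 3.

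Let $b=b_2(S)$, and let $b^-$ be the negative index of the intersection form. The second assertion of the next lemma is an elementary form of one of Nikulin's conditions on discriminant forms \cite{Nikulin}.

\begin{Lemma}\label{code}
Assume that $h\in H^2(S,\bfZ)$ is orthogonal to the chains and that $h^2$ is prime to $3$. Put $r=\dim\cC$. Then $2r\ge 3n+1-b$. If equality holds, then
\[
h^2\equiv(-1)^{\,b^-+n-r}\pmod 3 .
\]
\end{Lemma}

{\em Proof.}
Consider the $\bfF_3$-vector space with basis $h,A_i,A_i'$, provided with the intersection form. Its radical is spanned by the $A_i-A_i'$. The kernel of its map to $H^2(S,\bfF_3)$ lies in the radical, so this kernel is $\cC$. The image $U$ has dimension $2n+1-r$, and the radical $R$ of $U$ has dimension $n-r$. The inclusion $R\subset U^\perp$ gives $n-r\le b-(2n+1-r)$, which is the inequality.

If equality holds, then $U=R^\perp$. Hence $H^2(S,\bfF_3)$ is the orthogonal sum of $U/R$ and $n-r$ hyperbolic planes. The space $U/R$ has the orthogonal basis $h,A_1,\dots,A_n$, and $A_i^2\equiv1$. Comparing determinants, we get $(-1)^{b^-}\equiv(-1)^{n-r}h^2$.
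\qed

\medskip
We need two facts from coding theory. A ternary linear code of length $n$, dimension $r$ and minimal weight $\delta$ satisfies the {\em Griesmer bound}
\[
n\ge\sum_{i=0}^{r-1}\lceil\delta/3^i\rceil .
\]
Ward's theorem \cite{Ward} says that if equality holds and $3^e$ divides $\delta$, then $3^e$ divides all the weights.

The following fact is contained in Barth's classification of K3 surfaces with nine cusps \cite{Barth}. We include a short proof.

\begin{Corollary}\label{K3}
On a K3 surface, no class $h$ with $h^2=10$ is orthogonal to nine disjoint chains.
\end{Corollary}

{\em Proof.}
Here $b=22$ and $b^-=19$. Lemma \ref{code} gives $r\ge3$, and $r=3$ would imply $10\equiv-1\pmod3$. So $r\ge4$, and the Griesmer bound shows that there is a word of weight 3. After renaming the curves, we have $\sum_{i=1}^3(A_i+2A_i')\sim3B$ for a divisor $B$ with $B^2=-2$. By Riemann--Roch, $B$ may be taken effective. But the divisor on the left has negative definite support, so it is the only member of its linear system. Its coefficients are not divisible by 3, a contradiction.
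\qed

\subsection{Triple planes with a branch curve of degree 14}
Let $\cE$ be a vector bundle of rank 2 on $\bfP^2$ with $c_1(\cE)=7$, and put $c_2=c_2(\cE)$. A nowhere vanishing section $\eta$ of $\Sym^3\cE\otimes\cO(-7)$ defines a surface $W$ in the projective bundle $\bfP(\cE)$. The projection $W\to\bfP^2$ is finite of degree 3. Its branch curve $C$ is given by the discriminant of $\eta$, and has degree 14. Conversely, every Gorenstein triple plane whose discriminant has degree 14 arises in this way, and the direct image of $\cO_W$ is $\cO\oplus\cE^\vee$ (\cite{Miranda,CE}).

We call a point of $W$ {\em total} if it is a triple root of $\eta$ on its fiber. Let $H$ be the pull-back of a line. The formulas in the first two parts of the next lemma are standard, see \cite{Miranda}.

\begin{Lemma}\label{triple}
Assume that $W$ has finitely many singular points and finitely many total points, and that no total point is singular.
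\begin{enumerate}
\item The curve $C$ is reduced. Under each singular point $z^2=g(x,y)$ of $W$ it has the singularity $g=0$. Under the total points it has singularities $A_{3k_i-1}$ with $\sum k_i=3c_2$. It has no other singular points.
\item $H^2=3$, $\ H\cdot K_W=5$, $\ K_W^2=41-3c_2$ and $\chi(\cO_W)=17-c_2$.
\item If $W$ is irreducible, then $c_2\ge12$.
\end{enumerate}
\end{Lemma}

{\em Proof.}
Let $\xi$ be the tautological class of $\bfP(\cE)$. We have $\xi H^2=1$ and $\xi^2=7\xi H-c_2H^2$. The class of $W$ is $3\xi-7H$, and the relative canonical class is $-2\xi+7H$.

(1) Near a point which is not total, the covering is \'etale or double. This gives the assertions outside the total points. At a total point $W$ has an equation $z^3+a(x,y)z+y=0$. The discriminant $4a^3+27y^2$ is of type $A_{3k-1}$, where $k=\dim\cO/\langle a,y\rangle$. The number $k$ is the multiplicity of the point as a zero of the 2-jet of $\eta$ along the fibers. Hence
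\[
\sum k_i=(3\xi-7H)\,\xi\,(-\xi+7H)=3c_2 .
\]

(2) This follows from $K_W=(\xi-3H)|_W$ and from Riemann--Roch for $\cE^\vee$.

(3) Suppose that $c_2\le11$. We have $\chi(\cE(-4))=13-c_2>0$ and $h^2(\cE(-4))=h^0(\cE(-6))$. So the largest $m$ with $H^0(\cE(-m))\ne0$ is at least 4. There is an exact sequence
\[
0\to\cO(m)\to\cE\to\mathcal I_\Gamma(7-m)\to0
\]
with $\Gamma$ finite. The image of $\eta$ in $H^0(\cO(14-3m))$ is non-zero, because otherwise $W$ would contain a rational section of $\bfP(\cE)$. Thus $m=4$. Then $\Gamma$ has length $c_2-12<0$, which is absurd.
\qed

\section{Curves of degree 14 with 55 cusps}
\begin{Theorem}\label{upper}
A reduced plane curve of degree $14$ has at most $54$ cusps, whatever its other singularities are.
\end{Theorem}

Throughout this section, $C$ denotes a reduced curve of degree 14 with at least 55 cusps. We first reduce to the case where there are no other singularities, by Zariski's argument \cite{Zariski}. The multiplier ideal of $\frac56C$ is non-trivial at every singular point which is not a node. Indeed the log canonical threshold is $\frac12+\frac1{n+1}$ at $A_n$, and it is at most $\frac23$ at a point of multiplicity at least 3. As $12>\frac56\cdot14$, Nadel's theorem \cite[Theorem 9.4.8]{Lazarsfeld} shows that this ideal imposes independent conditions on the 55-dimensional space $H^0(\cO(9))$. So $C$ has exactly 55 cusps, and its other singular points are nodes. By Corollary \ref{smoothing} we may assume that there are no nodes.

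Let $Y$ be the double plane branched along $C$. Its minimal resolution $\tilde Y$ is diffeomorphic to a smooth double plane of the same degree. So it is simply connected, with $b=158$, $p_g=15$ and $b^-=127$. Let $\cC$ be the code of the 55 exceptional chains.

\begin{Lemma}\label{word}
A non-zero word $u\in\cC$ gives an irreducible triple plane $W$ which satisfies the assumptions of Lemma \ref{triple}, with $3c_2=\wt(u)$. The singularities of $W$ are $55-\wt(u)$ points of type $A_2$. In particular $\wt(u)\ge36$.
\end{Lemma}

{\em Proof.}
The word $u$ determines a connected cyclic triple covering $Y'\to Y$, which is ramified exactly at the singular points in the support of $u$. The involution of $Y$ exchanges the two curves of each chain, so it sends $u$ to $-u$. Hence $Y'\to\bfP^2$ is a Galois covering with group $S_3$, and the meridians of $C$ act as transpositions. Let $W$ be the quotient of $Y'$ by a transposition.

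At a cusp in the support of $u$ the local monodromy group is $S_3$, and $W$ is locally the smooth covering $z^3+xz+y=0$. Over any other cusp, $W$ consists of an unramified sheet and a point $z^2=y^2-x^3$. So $W$ is Gorenstein, and Lemma \ref{triple} applies.
\qed

\begin{Lemma}\label{forty-five}
The code $\cC$ contains a word of weight $45$.
\end{Lemma}

{\em Proof.}
Apply Lemma \ref{code} to the pull-back $h$ of a line. It gives $\dim\cC\ge4$. If $\dim\cC=4$, then $2=h^2\equiv(-1)^{127+51}\pmod 3$, which is false. So $\cC$ contains a subcode $\cC'$ of dimension 5. Its minimal weight is at least 36, and
\[
36+12+4+2+1=55 .
\]
By the Griesmer bound, the minimal weight is exactly 36 and no coordinate vanishes identically on $\cC'$. By Ward's theorem, the non-zero weights belong to $\{36,45,54\}$.

Each coordinate is non-zero on 162 words. So the weights of the 242 non-zero words add up to $55\cdot162=242\cdot36+198$. If the weight 45 did not occur, there would be exactly 11 words of weight 54. This is impossible, since $u$ and $-u$ have the same weight.
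\qed

\medskip
{\em Proof of Theorem \ref{upper}.}
Let $W$ be the triple plane of a word of weight 45, and let $\tilde W$ be its minimal resolution. Then $c_2=15$, so on $\tilde W$ we have
\[
H^2=3,\qquad H\cdot K=5,\qquad K^2=-4,\qquad\chi(\cO)=2 .
\]
The curves orthogonal to $H$ form ten disjoint chains. As $p_g\ge1$, the surface $\tilde W$ is obtained by $s$ blow-ups from a surface $S$ with $K_S$ nef. Omitting pull-backs, write $K=K_S+e_1+\dots+e_s$, where the $e_i$ are the total transforms of the exceptional curves. Since $K\cdot e_i=-1$, the divisor $e_i$ is not supported on the chains. Thus $m_i:=H\cdot e_i\ge1$, and
\[
K_S^2=s-4\ge0,\qquad H\cdot K_S+m_1+\dots+m_s=5 .
\]
If $s=5$, then $H\cdot K_S=0$ and $K_S^2=1$, contrary to the Hodge index theorem. Hence $s=4$, $K_S^2=0$ and $H\cdot K_S\le1$. As $\chi(\cO_S)=2$, the surface $S$ is properly elliptic or K3.

\smallskip\noindent
{\bf Elliptic case.}
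Let $F$ be a general fiber, $g$ the genus of the base, and $\mu_j$ the multiplicities of the multiple fibers. The canonical bundle formula gives $K_S\equiv cF$ with $c=2g+\sum(1-1/\mu_j)$. Since $c>0$, we have $c\ge\frac12$, and so $H\cdot F\le2$. As $F$ has genus one, it maps with degree 2 onto a line. The preimage of this line has another component, which maps onto it with degree 1. When $F$ moves, these rational curves cover $\tilde W$. This contradicts $p_g\ge1$.

\smallskip\noindent
{\bf K3 case.}
Now $\sum m_i=5$, so the $m_i$ are $2,1,1,1$ in some order. The class $h=H+\sum m_ie_i$ comes from $S$, and $h^2=3+7=10$. A curve $A$ of a chain satisfies $A\cdot\sum e_i=A\cdot K=0$. So each chain is either contained in the exceptional locus of $\tilde W\to S$ or disjoint from it. This locus has four components, and one of them is a $(-1)$-curve. Therefore it contains at most one chain. We obtain nine disjoint chains on $S$ which are orthogonal to $h$. This contradicts Corollary \ref{K3}.
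\qed

\section{A curve of degree 14 with 54 cusps}
\begin{Theorem}\label{lower}
There is an irreducible plane curve of degree $14$ with $54$ cusps and no other singular points.
\end{Theorem}

We will construct a triple plane with $c_2=15$ whose branch curve satisfies the assumptions of Proposition \ref{splitting}.

\subsection{A quadric section of the quintic del Pezzo threefold}
Let $V\subset\bfP^6$ be defined by
\begin{equation}\label{V5}
\begin{gathered}
a_0a_4=4a_1a_3-3a_2^2,\quad a_0a_5=3a_1a_4-2a_2a_3,\quad a_0a_6=9a_2a_4-8a_3^2,\\
a_1a_6=3a_2a_5-2a_3a_4,\quad a_2a_6=4a_3a_5-3a_4^2 .
\end{gathered}
\end{equation}
These equations say that the fourth transvectant of a binary sextic with itself vanishes. The variety $V$ is a smooth threefold (\cite{MU,FN}). It is invariant under the translations $T_\theta: a_i\mapsto\sum_{j\le i}\binom ij\theta^{i-j}a_j$. The chart $a_0=1$ is an affine space with coordinates $a_1,a_2,a_3$. Put
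\begin{align*}
Q_0={}&-14a_0^2+a_0(60a_1-84a_2+20a_3)-36a_1^2+90a_1a_2+96a_1a_3\\
&-126a_2^2+60a_2a_3-72a_1a_4+\big(16a_3^2-27a_2a_4+18a_1a_5\big).
\end{align*}
On the chart $a_0=1$ we use the coordinates
\begin{gather*}
\rho=a_1-1,\qquad p=2a_1^2-2a_1-a_2,\\
9q=4a_3-(18a_1-21)a_2+18a_1^3-36a_1^2+12a_1+7 .
\end{gather*}
Substituting $a_4$ and $a_5$ from (\ref{V5}) and expanding, we find
\[
Q_0=81\big(q(q+3p+1+2\rho^3)-p^3\big).
\]
The discriminant in $q$ is the curve (\ref{model-J}) with $\alpha=1$. So in this chart the surface $Q_0=0$ has exactly four singular points, all of type $A_2$. They are $(\rho,p,q)=(0,-1,1)$ and the three points $p=q=2\rho^3+1=0$. Their coordinates $(a_3,a_4,a_5,a_6)$ are respectively
\begin{equation}\label{cusps}
\big(\tfrac54,\,2,\,\tfrac72,\,\tfrac{11}2\big),\quad
\big(3\rho^2-\tfrac52,\ -4\rho-4,\ -2\rho^2-8\rho-6,\ -24\rho^2-36\rho-14\big).
\end{equation}

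Fix a valuation of $\bar\bfQ\subset\bfC$ over the prime 7. Congruences will refer to the maximal ideal of its valuation ring. The polynomial
\[
Q_0(1,t,\dots,t^6)=7t^6-12t^5-30t^4+110t^3-120t^2+60t-14
\]
has a root $\theta\equiv0$ by Hensel's lemma. Put $Q=Q_0\circ T_\theta$ and $M=V\cap\{Q=0\}$. Then $Q$ has no term $a_0^2$, so we can write
\[
Q=a_0\Lambda(a_1,\dots,a_5)+Q'(a_1,\dots,a_5).
\]
The form $Q$ is the sum of $16a_3^2-27a_2a_4+18a_1a_5$ and of terms $a_ia_j$ with $i+j\le5$. Moreover $Q\equiv Q_0$, that is,
\begin{equation}\label{Qbar}
\begin{split}
Q\equiv{}& a_0(4a_1-a_3)-a_1^2-a_1a_2-2a_1a_3+4a_2a_3\\
&+2a_3^2-2a_1a_4+a_2a_4+4a_1a_5 .
\end{split}
\end{equation}
Let $\lambda_i$ be the coefficient of $a_i$ in $\Lambda$, and let $\nu$ be the coefficient of $a_1^2$ in $Q'$. Then $\lambda_1\equiv4$ and $\nu\equiv-1$, so both are non-zero.

\begin{Lemma}\label{singM}
The singular points of $M$ are four points of type $A_2$ and the point $O=(0:\dots:0:1)$. All of them lie in the chart $a_6\ne0$.
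\end{Lemma}

{\em Proof.}
In the chart $a_0\ne0$ the singular points are the images of the points (\ref{cusps}) under $T_{-\theta}$. They have the same reductions as those points, and $a_6\not\equiv0$ there.

Along $a_0=0$ in the chart $a_1=1$, the functions $a_0,a_2,a_5$ are local coordinates on $V$, and $\partial Q/\partial a_5=18$. If $a_0=a_1=0$, then (\ref{V5}) gives $a_2=a_3=a_4=0$. If moreover $a_5\ne0$, then on the tangent space of $V$ we have $da_0=0$ and $dQ=18a_5\,da_1\ne0$. Only the point $O$ remains, and it is singular by (\ref{initial}) below.
\qed

\subsection{The projection}
We project $V$ to $\bfP^2$ by putting $(a_5,a_4,a_6)=\tau\,(x,y,w)$. The last two equations of (\ref{V5}) become
\begin{equation}\label{kernel}
wa_1-3xa_2+2ya_3=0,\qquad wa_2-4xa_3+3y^2\tau=0 .
\end{equation}
These equations are linear in $(a_1,a_2,a_3,\tau)$. They have rank 2 at every point $(x:y:w)$, also modulo 7. So they define a vector bundle
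\[
\cK=\ker\big(\cO^3\oplus\cO(-1)\to\cO(1)^2\big),\qquad c_1(\cK)=-3,\quad c_2(\cK)=5 .
\]
The bundle $\cE=\cK^\vee(2)$ has $c_1=7$ and $c_2=15$, and $\bfP(\cE)$ is the bundle of lines in $\cK$. The three formulas
\[
y\beta=4a_1a_3-3a_2^2,\qquad x\beta=3y\tau a_1-2a_2a_3,\qquad w\beta=9y\tau a_2-8a_3^2
\]
are compatible by (\ref{kernel}). They define a quadratic form $\beta$ on $\cK$ with values in $\cO(-1)$. Putting $a_0=\beta/\tau$, we identify the open set $\tau\ne0$ of $\bfP(\cE)$ with $V\setminus\{a_4=a_5=a_6=0\}$. Now
\[
\eta=\tau Q=\beta\Lambda+\tau Q'
\]
is a section of $\Sym^3\cK^\vee\otimes\cO(-1)=\Sym^3\cE\otimes\cO(-7)$. Let $W$ be its zero scheme.

Over the chart $w=1$ we may put $\tau=1$ and $z=a_3$. Then
\begin{equation}\label{chart}
\begin{gathered}
a_2=4xz-3y^2,\qquad a_1=(12x^2-2y)z-9xy^2,\\
a_0=-8z^2+36xyz-27y^3,
\end{gathered}
\end{equation}
and $\eta=f_3z^3+f_2z^2+f_1z+f_0$ with polynomials $f_i(x,y)$.

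\begin{Lemma}\label{singW}
The section $\eta$ vanishes nowhere, and $W$ satisfies the assumptions of Lemma \ref{triple}. The singular points of $W$ are five points of type $A_2$ and the point $O$. The singularity of the branch curve under $O$ is isomorphic to $y^3+x^6=0$.
\end{Lemma}

{\em Proof.}
By Appendix 1 and 2, $\eta$ vanishes nowhere, and there is no total point over the line $w=0$. The image of the set of total points is closed in $\bfP^2$ and misses a line, so it is finite.

Lemma \ref{singM} describes the singular points with $\tau\ne0$. The four points $A_2$ are not total by Appendix 3. The point $O$ is the origin of the chart (\ref{chart}). For the weights $1,2,3$ of $x,y,z$, the initial part of $\eta$ is
\begin{equation}\label{initial}
16a_3^2-27a_2a_4+18a_1a_5=(4z+27x^3-18xy)^2+81\big((y-2x^2)^3-x^6\big).
\end{equation}
So $O$ is not total, and the branch curve has the initial part $(y-2x^2)^3-x^6$. The Milnor algebra of this polynomial is zero in weights larger than 6. Hence the terms of higher weight can be removed by a change of coordinates.

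Next consider the points with $\tau=0$. Over $w=1$, the surface $W$ meets the section $\tau=0$ along the curve
\[
f_3=-8\big(\lambda_1(12x^2-2y)+4\lambda_2x+\lambda_3\big)=0 .
\]
This curve is smooth, so $W$ is smooth along it.

Over $w=0$, Appendix 1 shows that every multiple root of $\eta$ with $\tau=0$ satisfies $y\ne0$, $a_1\ne0$ and $a_2=0$. Put $y=a_1=1$. Then $x,w,a_2$ are coordinates, and (\ref{kernel}) gives
\[
\beta=6xa_2-3a_2^2-2w,\qquad \tau=\tfrac16(2x+a_2)\beta+\tfrac12a_2^3 .
\]
Therefore $x,\beta,a_2$ are coordinates too, and
\[
\eta=\beta U+\tfrac12Q'a_2^3,\qquad U=\Lambda+\tfrac16(2x+a_2)Q' .
\]
On the line $\beta=a_2=0$ we have $Q'=\nu$ and $U=\lambda_1+\frac13\nu x$. So $W$ is smooth along this line except at $x=-3\lambda_1/\nu$. At that point $\beta,U,a_2$ are local coordinates, and $W$ has a fifth point $A_2$. It lies over $w=0$, so it is not total.
\qed

\medskip
{\em Proof of Theorem \ref{lower}.}
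By Lemma \ref{triple} and Lemma \ref{singW}, the branch curve of $W$ is reduced of degree 14. Its singularities are one point $y^3+x^6=0$, five cusps, and points $A_{3k_i-1}$ with $\sum k_i=45$. By Proposition \ref{splitting}, it deforms to a curve with exactly $4+5+45=54$ cusps and no other singular points. This curve is irreducible, because each of its singular points has only one branch.
\qed

\begin{Corollary}\label{final}
We have $\kappa(14)=54$. An irreducible curve of degree $14$ whose singularities are exactly $n$ cusps exists if and only if $0\le n\le54$.
\end{Corollary}

This follows from Theorem \ref{upper}, Theorem \ref{lower} and Corollary \ref{smoothing}.

\begin{Remark}
Our projection is the projection from the tangent space of $V$ at $(1:0:\dots:0)$. This point lies on the closed $SL_2$-orbit, where the three lines of $V$ through a point coincide \cite{FN}. This coincidence is the source of the fifth point $A_2$. It corresponds to the chain in the exceptional locus which was allowed in the K3 case of Theorem \ref{upper}.
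\end{Remark}

\subsection{Appendix}
We verify the three open conditions used in Lemma \ref{singW}. The bundle $\cK$ and the section $\eta$ are defined over our valuation ring, and $\bfP^2$ is proper. So it is enough to check them over $\bar\bfF_7$, using (\ref{Qbar}).

\smallskip
{\bf 1.} {\em At no point of the line $w=0$ is $\eta$ zero or a cube.}

Over $(0:1:0)$ we have $\tau=a_3=0$ and $\eta=-3a_2^2(\lambda_1a_1+\lambda_2a_2)$, with $\lambda_1\not\equiv0$. Over $(1:y:0)$ the fiber has coordinates $(a_1:\tau)$, and
\[
(a_0,\dots,a_5)=a_1\,(3y,1,0,0,0,0)+\tau\,\big(-\tfrac34y^5,\,0,\,\tfrac12y^3,\,\tfrac34y^2,\,y,\,1\big).
\]
Thus
\[
\eta=\tau\big((3\lambda_1y+\nu)a_1^2+g_1(y)a_1\tau+g_2(y)\tau^2\big)
\]
with polynomials $g_1,g_2$. Modulo 7 the first coefficient vanishes only at $y=3$. There the two vectors above are $(2,1,0,0,0,0)$ and $(5,0,3,5,3,1)$, and (\ref{Qbar}) gives $g_1(3)\equiv2$.

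\smallskip
{\bf 2.} {\em The section $\eta$ does not vanish on the chart $w=1$.}

Put $e=x^2+y$. Modulo 7, (\ref{chart}) reads $a_2=4(xz+y^2)$, $a_1=-2(ez+xy^2)$ and $a_0=-z^2+xyz+y^3$. Substitution in (\ref{Qbar}) gives
\begin{align*}
f_3&\equiv e+1,\\
f_2&\equiv -xy(x^2+1)+3e^2+(x+4)e+2x+2,\\
f_1&\equiv -(x^2+e+1)y^3+(e-ex+x^2+4x+2)y^2+(4y-x)e+4xy .
\end{align*}
On $f_3=0$ we have $y=-x^2-1$, and then
\[
f_2\equiv x^5+2x^3+2x+1,\qquad f_1\equiv(x^3+2x+5)f_2+2x(x^2+2x+2).
\]
Now $f_2(0)\equiv1$. The remainder of $f_2$ on division by $x^2+2x+2$ is $2x+2$, and $-1$ is not a root of $x^2+2x+2$. So $f_3,f_2,f_1$ have no common zero.

\smallskip
{\bf 3.} {\em The four points $A_2$ of $M$ are not total.}

We have to show that $3f_3z+f_2\ne0$ at $(x,y,z)=(a_5,a_4,a_3)/a_6$. The first point of (\ref{cusps}) reduces to $(0,1,5)$. There $f_3\equiv f_2\equiv2$, so $3f_3z+f_2\equiv4$.

At the other three points $\rho^3\equiv3$, so the residue of $\rho$ has degree 3 over $\bfF_7$. We find $1/a_6\equiv-\rho^2+\rho+2$ and
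\begin{gather*}
(x,y,z)\equiv(\rho^2-2\rho-1,\ 2\rho+4,\ -2\rho^2-\rho+4),\\
f_3\equiv2\rho^2+2\rho+1,\qquad f_2\equiv5\rho^2-1 .
\end{gather*}
Hence $3f_3z+f_2\equiv3\rho^2-\rho-1\not\equiv0$.

\end{document}
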